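\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\begin{document}

\title{Analytic solution of the transcendental quantization conditions of the Tietz-Hua rotating oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transcendental equations which govern the $s$ states of the Tietz-Hua potential when $-1<c_h<0$ or $0<c_h<e^{-b_hr_e}$, and which have so far been left to numerical treatment. Throughout these ranges, the $n$-th level is shown to be the polynomial (Nikiforov-Uvarov) formula evaluated at $n+\theta$, where the defect $\theta>0$ is the phase of a hypergeometric function on its cut. This yields the exact number of levels and a closed upper bound on $\theta$. Under an explicit inequality, $\theta$ is the sum of a geometrically convergent series. The inequality holds for every $s$ level of HF, N$_2$, I$_2$, H$_2$, O$_2$ and O$_2^+$, and for these molecules the polynomial formula is in error by less than $10^{-15}$ cm$^{-1}$. For every angular momentum, with the exact centrifugal term, we also prove that Langer's action locates each level to within half a quantum and counts the levels to within one.

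PACS: 03.65.Ge, 03.65.Sq, 02.30.Gp

Keywords: Tietz-Hua potential; Hypergeometric function; Quantum defect; Lagrange series; Number of bound states.
\end{abstract}

In a comment \cite{KBG} on the work of Hamzavi and co-workers \cite{Hamzavi}, Khodja, Benamira and Guechi re-examined the $s$ states of the radial equation
\begin{equation}
\left[\frac{d^2}{dr^2}+\frac{2\mu}{\hbar^2}\bigl(E-V_{TH}(r)\bigr)-\frac{l(l+1)}{r^2}\right]R(r)=0,\qquad R(0)=0,
\label{rad}
\end{equation}
for a molecule of reduced mass $\mu$ in the Tietz-Hua potential \cite{Tietz,Hua}
\begin{equation}
V_{TH}(r)=D\left[\frac{1-e^{-b_h(r-r_e)}}{1-c_he^{-b_h(r-r_e)}}\right]^2 ,
\label{pot}
\end{equation}
with $D,b_h,r_e>0$ and $|c_h|<1$. They showed that the polynomial solutions of the Nikiforov-Uvarov method belong to the range $c_h\geq e^{-b_hr_e}$, in which the pole of (\ref{pot}) lies on the half-line. For
\begin{equation}
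-1<c_h<e^{-b_hr_e},\qquad c_h\neq0,
\label{range}
\end{equation}
they obtained instead two transcendental equations, one for each sign of $c_h$, to be solved numerically. The later path integral treatments \cite{KKBG,KBG2} also end with transcendental equations. All six molecules of Ref. \cite{Hamzavi} lie in the range (\ref{range}).

For the Morse potential, the effect of the condition $R(0)=0$ was examined by ter Haar \cite{Haar} and was found numerically to be negligible by Ta\c{s}eli \cite{Taseli}. For (\ref{pot}), selected levels have been computed by a pseudospectral method \cite{Roy}, and a Bohr-Sommerfeld approximation is available \cite{Kunc}. To our knowledge, it has not been determined how many roots the transcendental equations have, how far these roots lie from the polynomial values, or how they can be expressed analytically. We answer these questions by Eqs. (\ref{count}), (\ref{encl}) and (\ref{series}), respectively. We then treat arbitrary $l$ in Eq. (\ref{rot}).

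It is convenient to write the two equations of Ref. \cite{KBG} as one. For $0\leq E\leq D$, put $\epsilon=\mathrm{sgn}\,c_h$ and
\begin{gather}
\Lambda=\frac{\sqrt{2\mu D}}{\hbar b_h},\qquad
\lambda=\frac{\sqrt{2\mu(D-E)}}{\hbar b_h},\qquad
K=\Lambda^2\left(c_h^{-2}-1\right),\notag\\
\gamma=\sqrt{\lambda^2+K},\qquad
\sigma=\sqrt{\tfrac14+\Lambda^2\left(1-c_h^{-1}\right)^2},\\
\nu=\epsilon(\gamma-\sigma)-\lambda-\tfrac12,\qquad
B=\lambda+\gamma+\sigma+\tfrac12,\qquad C=2\lambda+1.\notag
\end{gather}
For $c_h>0$, let $z=c_he^{-b_h(r-r_e)}$ and $p=\sigma+\frac12$. For $c_h<0$, let $z=|c_h|/(e^{b_h(r-r_e)}+|c_h|)$ and $p=\gamma$. As $r$ runs from $+\infty$ to $0$, $z$ increases from $0$ to a value $\zeta<1$. Writing $F={}_2F_1$, the $l=0$ solution which is bounded at infinity is (Ref. \cite{KBG}, Eqs. (26) and (30))
\begin{equation}
R_E(r)=z^\lambda(1-z)^pF(-\nu,B;C;z),
\label{sol}
\end{equation}
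and the levels are the roots $E<D$ of
\begin{equation}
F(-\nu,B;C;\zeta)=0.
\label{trans}
\end{equation}

Since $\lambda/\gamma\leq|c_h|$, the quantity $\nu$ increases with $E$. It starts in $(-1,0)$ at $E=0$ and reaches
\[
\nu_D=\epsilon(\sqrt K-\sigma)-\tfrac12
\]
at $E=D$. With $\omega=\sigma+\epsilon(\nu+\frac12)$ we have $\gamma-\epsilon\lambda=\omega$ and $\gamma+\epsilon\lambda=K/\omega$. Hence $\lambda$, $\gamma$, $B$ and $C$ are rational in $\nu$, and so is the energy:
\begin{equation}
E=\mathcal E(\nu)\equiv D-\frac{\hbar^2b_h^2}{8\mu}\left(\omega-\frac K\omega\right)^2,\qquad
\frac{d\mathcal E}{d\nu}=\frac{2D\lambda}{\Lambda^2(1-\epsilon\lambda/\gamma)}\leq\frac{2D}{\Lambda(1-|c_h|)}.
\label{NU}
\end{equation}
We call $\mathcal E(n)$, $n=0,1,\dots$, the polynomial formula. For $c_h>0$ it is Eq. (19) of Ref. \cite{KBG}, and for $c_h<0$ it is the Rosen-Morse spectrum of the whole line. We also use $A=B+\nu$ and $\tau=B-C-\nu$. Both are positive, because $(A,\tau)=(2\gamma,2\sigma)$ for $c_h>0$ and $(A,\tau)=(2\sigma,2\gamma)$ for $c_h<0$.

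\bigskip
(i) $l=0$, all parameters in the range (\ref{range}): exact rule and bounds

\medskip
Following Milne's amplitude-phase idea \cite{Milne}, we count the zeros of (\ref{sol}) by the argument of a complex solution. Let
\begin{equation}
\Phi(w)=F(a_1,a_2;a_3;w),\qquad a_1=\nu+1,\quad a_2=\nu+C,\quad a_3=A+1.
\end{equation}
Here $0<a_1\leq a_2$ and $a_3-a_1-a_2=\tau>0$. By the theorem of Van Vleck and Runckel \cite{Vleck,Runckel} (see Ref. \cite{DLMF}, Sec. 15.13), a hypergeometric function with $0<a_1\leq a_2$ and $a_3\geq a_1+a_2$ has no zeros in the plane cut along $[1,\infty)$. Thus $\ln\Phi$ is analytic there, with $\ln\Phi(0)=0$. We define
\begin{equation}
\theta(z)=\frac1\pi\,\mathrm{Im}\,\ln\Phi\!\left(\frac1z+i0\right),\qquad 0<z<1.
\label{theta}
\end{equation}

To see that $\theta$ is well defined, note that
\[
\chi(z)=z^{-a_2}(1-z)^{-\tau}\Phi(1/z+i0)
\]
is Kummer's solution of exponent $B$ at infinity of the real equation satisfied by $F(-\nu,B;C;z)$. As $w\downarrow1$ (Ref. \cite{DLMF}, Eqs. 15.4.20 and 15.2.3),
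\begin{equation}
\Phi\to\frac{\Gamma(a_3)\Gamma(\tau)}{\Gamma(a_1+\tau)\Gamma(a_2+\tau)},\qquad
\mathrm{Im}\,\Phi(w+i0)\simeq\frac{\pi\Gamma(a_3)(w-1)^\tau}{\Gamma(a_1)\Gamma(a_2)\Gamma(\tau+1)}.
\label{near1}
\end{equation}
So $\mathrm{Re}\,\chi$ and $\mathrm{Im}\,\chi$ are independent solutions, and their Wronskian never vanishes. It follows that $\chi\neq0$ and, since the Wronskian equals $\pi|\chi|^2\theta'$, that $\theta'\neq0$. Moreover $\theta(1-)=0$.

As $w\to\infty$, $\Phi$ is asymptotic to a positive multiple of $(-w)^{-a_1}$, with an extra factor $\ln(-w)$ if $C=1$. Continuing the argument from the negative axis gives $\theta(0+)=a_1$. Therefore $\theta$ decreases strictly from $\nu+1$ to $0$ on $(0,1)$.

Next we use the connection formula (Ref. \cite{DLMF}, Sec. 15.8(i))
\begin{equation}
\Phi(w)=\frac{\Gamma(a_3)\Gamma(a_1-a_2)}{\Gamma(a_1)\Gamma(a_3-a_2)}(-w)^{-a_2}F\!\left(a_2,a_2-a_3+1;a_2-a_1+1;\frac1w\right)+(a_1\leftrightarrow a_2).
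\end{equation}
Put $-w=e^{-i\pi}/z$, multiply by $e^{-i\pi a_1}$ and take the imaginary part. The second term drops out. In the first we use
\begin{gather*}
\Gamma(1-C)\sin\pi(C-1)=-\pi/\Gamma(C),\\
F(C+\nu,C-B;C;z)=(1-z)^\tau F(-\nu,B;C;z).
\end{gather*}
The result, which extends to integer $C$ by continuity, is
\begin{equation}
|\Phi|\sin\pi\bigl(\nu+1-\theta(z)\bigr)=\frac{\pi\Gamma(a_3)\,z^{a_2}(1-z)^\tau}{\Gamma(C)\Gamma(a_1)\Gamma(a_1+\tau)}\,F(-\nu,B;C;z).
\label{phase}
\end{equation}

Set $\Theta(E)=\nu+1-\theta(\zeta)$, a positive continuous function on $[0,D]$. By (\ref{phase}), the number of zeros of $R_E$ in $r>0$ is the number of positive integers smaller than $\Theta(E)$, and $R_E(0)=0$ exactly when $\Theta(E)$ is an integer. The level $E_n$ is the unique one whose eigenfunction has $n$ nodes. It is therefore characterized by $\Theta=n+1$, that is,
\begin{equation}
E_n=\mathcal E(\nu_n),\qquad \nu_n=n+\theta(\zeta)\big|_{\nu=\nu_n}>n.
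\label{rule}
\end{equation}

Since $\Theta(0)<1$, the level $E_n$ exists if $\Theta(D)>n+1$. Conversely, suppose that it exists. Sturm's comparison theorem places a zero of $R_D$ in each of the $n+1$ nodal intervals of the eigenfunction. This includes the unbounded interval, because the Wronskian of the two functions vanishes at infinity. Hence $\Theta(D)>n+1$. The number of $s$ levels is thus exactly
\begin{equation}
N_0=\lceil\nu_D-\theta_D\rceil,
\label{count}
\end{equation}
where $\theta_D$ is the value of $\theta(\zeta)$ at $E=D$, and $\lceil x\rceil$ is the least integer not below $x$.

We now bound the defect. The function $\ln\Phi$ is continuous up to both edges of the cut and is $O(\ln|w|)$ at infinity. Cauchy's formula for $w^{-1}\ln\Phi$ gives, for $|w|<1$,
\begin{equation}
\ln\Phi(w)=\int_0^1\frac{w\,\theta(s)}{1-ws}\,ds=\sum_{j\geq1}m_jw^j,\qquad m_j=\int_0^1\theta(s)s^{j-1}ds.
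\label{MK}
\end{equation}
This is a Markov-Krein representation, of the kind that relates beta distributions to associated Jacobi polynomials \cite{Trinh,Nakano}. As $\theta$ is positive and decreasing, $jm_j>\theta(\zeta)\zeta^j$. The Taylor coefficients $\Phi_k$ of $\Phi$ are positive, and differentiation of (\ref{MK}) shows that $k\Phi_k=\sum_{j=1}^kjm_j\Phi_{k-j}$. Dividing by $\zeta^k$, we obtain for every $k\geq1$
\begin{equation}
0<\theta(\zeta)<\frac{kf_k}{f_0+f_1+\dots+f_{k-1}},\qquad
f_k=\frac{(\nu+1)_k(\nu+C)_k}{k!\,(A+1)_k\,\zeta^k},
\label{bound}
\end{equation}
where $(x)_k=x(x+1)\cdots(x+k-1)$. In particular, since $f_0=1$,
\begin{equation}
\theta(\zeta)<M(\nu)\equiv\min_{k\geq1}\frac{(\nu+1)_k(\nu+C)_k}{(k-1)!\,(A)_k\,\zeta^k}.
\label{M}
\end{equation}

This bound can be made independent of the energy. We have $A\geq2\sqrt K$ and
\[
(\nu+1+i)(\nu+C+i)\leq(\nu+\lambda+1+i)^2,\qquad i=0,1,\dots
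\]
The quantity $\nu+\lambda+1=\epsilon(\gamma-\sigma)+\frac12$ is at most $\Lambda+\frac12$ for $c_h>0$, and at most $\nu_D+1$ for $c_h<0$. Let $G$ be an integer not smaller than either of these numbers, and let $Z=2\sqrt K\,\zeta$. Then
\begin{equation}
M(\nu)\leq M_*\equiv\min_{k\geq1}\frac{(G)_k^2}{(k-1)!\,(2\sqrt K)_k\,\zeta^k}\leq4G\left(\frac{9eG}{4Z}\right)^{4G}.
\label{Mstar}
\end{equation}
The last inequality follows on taking $k=4G$ and using $(G)_k<(3G)^k$ and $k!>(k/e)^k$. Together with (\ref{NU}) and (\ref{rule}), this shows that every $s$ level satisfies
\begin{equation}
\mathcal E(n)<E_n<\mathcal E(n)+\frac{2D}{\Lambda(1-|c_h|)}\,M_*.
\label{encl}
\end{equation}

\bigskip
(ii) $l=0$, small defect: series for the roots

\medskip
Fix an integer $n$ with $0\leq n<\nu_D$. By (\ref{rule}), no other $n$ can give a level. Put $\nu=n+\eta$, and continue $B$ and $C$ to complex $\eta$ as rational functions. On splitting the hypergeometric series at its term of degree $n$, we find
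\begin{equation}
F(-\nu,B;C;\zeta)=\frac{(-\nu)_n(B)_n}{n!\,(C)_n}\,\zeta^n\bigl[P(\eta)-\eta\,Q(\eta)\bigr],
\label{split}
\end{equation}
with
\begin{align}
P(\eta)&=\sum_{j=0}^nP_j(\eta),&P_j&=(-1)^j\prod_{i=1}^j\frac{(n+1-i)(C+n-i)}{(i+\eta)(B+n-i)\,\zeta},\\
Q(\eta)&=\sum_{k\geq1}Q_k(\eta),&Q_k&=\frac{(1-\eta)_{k-1}(B+n)_k}{(n+1)_k(C+n)_k}\,\zeta^k.
\end{align}
Let $A_n$, $B_n$, $C_n$ and $\omega_n$ be the values at $\nu=n$, and define
\begin{gather}
\kappa=\max\left\{1,\frac K{\omega_n^2},\frac1{\omega_n}\right\},\qquad
L=1+\ln\left(n+\frac{1+A_n\zeta}{1-\zeta}\right),\qquad d=\frac1{20\kappa L},\notag\\
\rho_n=60\,\kappa L\,M(n)\exp\frac{n(n+C_n)}{A_n\zeta}.
\end{gather}
We first show that $\phi=P/Q$ is analytic and satisfies $|\phi|\leq\rho_nd$ on the disc $|\eta|\leq d$.

On this disc $|\omega|\geq\omega_n/2$, so that $|K/\omega-K/\omega_n|\leq2\kappa d$. We have $C=1+\epsilon(K/\omega-\omega)$, while $B=K/\omega+\sigma+\frac12$ for $c_h>0$ and $B=2\sigma-\nu$ for $c_h<0$. Hence
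\begin{equation}
|B-B_n|\leq2\kappa d,\qquad|C-C_n|\leq3\kappa d\leq\tfrac14.
\end{equation}
Since $B_n,C_n\geq1$, the prefactor in (\ref{split}) is finite and nonzero on the disc.

Each $P_j$ and $Q_k$ contains three families of factors which depend on $\eta$. Within a family, the $i$-th smallest factor is at least $i$ at $\eta=0$. In the three families the factors change by at most $d$, $2\kappa d$ and $3\kappa d$, respectively. We use $|\ln(1+x)|\leq\frac43|x|$ for $|x|\leq\frac14$, and $\sum_{i\leq k}1/i\leq1+\ln k$. With $s=8\kappa d=0.4/L$, this gives
\begin{equation}
\left|\ln\frac{P_j(\eta)}{P_j(0)}\right|\leq sL,\qquad
\left|\ln\frac{Q_k(\eta)}{Q_k(0)}\right|\leq s(1+\ln k).
\label{var}
\end{equation}

The numbers $Q_k(0)$ are positive and obey $kQ_{k+1}(0)\leq\zeta(A_n+k)Q_k(0)$. Summing over $k$, we see that the mean $\bar k=\sum_kkQ_k(0)/Q(0)$ satisfies $\bar k-1\leq\zeta(A_n+\bar k)$. Thus $1+\ln\bar k\leq L$. From (\ref{var}) and the concavity of $k^s$,
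\begin{equation}
\left|\frac{Q(\eta)}{Q(0)}-1\right|\leq e^s\bar k^{s}-1\leq e^{0.4}-1<\frac12.
\end{equation}
By (\ref{M}), $Q(0)\geq\max_kQ_k(0)=1/M(n)$. Finally, $C_n<B_n$ implies
\begin{equation}
|P(\eta)|\leq\frac32\sum_{j=0}^n\binom nj\left(\frac{n+C_n}{A_n\zeta}\right)^j\leq\frac32\exp\frac{n(n+C_n)}{A_n\zeta}.
\end{equation}
These estimates give $|\phi|\leq\rho_nd$, as claimed.

Assume now that
\begin{equation}
\rho_n<1.
\label{crit}
\end{equation}
On the disc, Eq. (\ref{trans}) reads $\eta=\phi(\eta)$, and $|\phi|<|\eta|$ on the boundary. By Lagrange's theorem (Ref. \cite{WW}, Sec. 7.32), there is exactly one root in the disc, namely
\begin{equation}
\eta_n=\sum_{m=1}^\infty\frac1{m!}\left[\frac{d^{m-1}}{d\eta^{m-1}}\left(\frac{P(\eta)}{Q(\eta)}\right)^m\right]_{\eta=0}.
\label{series}
\end{equation}
By Cauchy's inequality, the $m$-th term has modulus at most $\rho_n^md/m$.

It remains to identify this root. Condition (\ref{crit}) forces $M(n)<1$, so that $0<\theta(\zeta)<1$ at $\nu=n$. By (\ref{phase}), $F(-n,B_n;C_n;\zeta)$ then has the sign $(-1)^n$, and so does the prefactor in (\ref{split}). Hence $\phi(0)>0$. The function $\eta-\phi(\eta)$ changes sign on $(0,d)$, so $0<\eta_n<d$.

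At $\nu=n$ we have $n<\Theta<n+1$. For larger $\nu<\nu_D$, $\Theta$ cannot return to the value $n$. If $n=0$, this is because $\Theta>0$. If $n\geq1$, it is because $\Theta=n$ has already occurred at a lower energy and can occur only once. The first root of (\ref{trans}) in $(n,\nu_D)$, if there is one, is therefore $\nu_n$. We conclude that, under (\ref{crit}), the level $E_n$ exists if and only if $n+\eta_n<\nu_D$, and then
\begin{equation}
E_n=\mathcal E(n+\eta_n).
\end{equation}
No minimum distance between the level and the dissociation limit is required.

The first term of (\ref{series}) is
\begin{equation}
\phi(0)=\frac{(-1)^n(n+1)(C_n)_{n+1}}{(B_n)_{n+1}\,\zeta^{n+1}}\;
\frac{F(-n,B_n;C_n;\zeta)}{{}_3F_2(1,1,A_n+1;\,n+2,n+C_n+1;\,\zeta)}.
\label{first}
\end{equation}
Schwarz's lemma applied to $\phi-\phi(0)$ gives $|\eta_n-\phi(0)|\leq2\rho_n\eta_n$. So (\ref{first}) is the defect itself, with relative error at most $2\rho_n$. Note also that
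\begin{equation}
\rho_n\leq60\,\kappa L\,M_*\,e^{G^2/Z}.
\label{rhostar}
\end{equation}
For example, $Z\geq7G$ gives $\rho_n\leq240\,\kappa LG\,e^{-0.39G}$ for all $n$.

\bigskip
(iii) $l=0$, the molecules HF, N$_2$, I$_2$, H$_2$, O$_2$ and O$_2^+$

\medskip
We take the constants in Table 2 of Ref. \cite{Hamzavi} as exact and use $\hbar^2/2\mu=2.799275$ cm$^{-1}$\AA$^2$ for $\mu=10^{-23}$ g. The entries of Table 1 follow by substitution in the closed formulas above, and no equation is solved numerically. For H$_2$ we use $k=200$ in (\ref{Mstar}), with $2\sqrt K>240$ and $\zeta>0.56$. Stirling's formula then gives
\[
M_*<\frac{(221!/21!)^2\;239!}{199!\;439!\;(0.56)^{200}}<10^{-19}.
\]
For the other molecules we use the last member of (\ref{Mstar}).

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
\multicolumn{8}{|c|}{Table 1: bound on the defect and number of $s$ levels.}\\ \hline
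molecule & $\Lambda$ & $\zeta$ & $\nu_D$ & $G$ & $Z>$ & $M_*<$ & $N_0$\\ \hline
HF & 27.36 & 0.758 & 25.10 & 28 & 320 & $10^{-28}$ & 26\\
N$_2$ & 65.62 & 0.407 & 66.18 & 68 & 1640 & $10^{-159}$ & 67\\
I$_2$ & 102.71 & 0.976 & 109.38 & 111 & 1420 & $10^{-139}$ & 110\\
H$_2$ & 20.95 & 0.564 & 18.65 & 22 & 136 & $10^{-19}$ & 19\\
O$_2$ & 55.50 & 0.622 & 54.25 & 57 & 2500 & $10^{-192}$ & 55\\
O$_2^+$ & 57.15 & 0.324 & 57.21 & 59 & 1890 & $10^{-167}$ & 58\\ \hline
\end{tabular}
\end{center}

In all six cases $\kappa<1.5$, $L<13$ and $G^2/Z<9$. By (\ref{rhostar}), $\rho_n<10^7M_*<10^{-12}$, so the series (\ref{series}) converges for every level. The coefficient of $M_*$ in (\ref{encl}) is below $4500$ cm$^{-1}$. Hence
\begin{equation}
0<E_n-\mathcal E(n)<10^{-15}\ \mathrm{cm}^{-1}
\end{equation}
for every $s$ level of these molecules. This statement concerns the formula (\ref{NU}). It does not concern Eq. (15) of Ref. \cite{Hamzavi}, which is criticized separately in Ref. \cite{KBG}.

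\bigskip
(iv) $l=0$, $c_h\rightarrow e^{-b_hr_e}$ and $c_h\rightarrow0$

\medskip
In the first limit $\zeta\to1$ and $\tau=2\sigma>1$. From (\ref{near1}) and (\ref{rule}),
\begin{equation}
\nu_n-n\simeq\frac{\Gamma(n+1+2\sigma)\,\Gamma(n+C_n+2\sigma)}{n!\,\Gamma(n+C_n)\,\Gamma(2\sigma)\,\Gamma(2\sigma+1)}\left(1-c_he^{b_hr_e}\right)^{2\sigma}.
\end{equation}
The roots of (\ref{trans}) therefore join the polynomial spectrum with the exponent $2\sigma$. The choice $k\simeq1/(1-\zeta)$ in (\ref{bound}) gives $O((1-\zeta)^{2\sigma})$, so that bound has the correct order. The same choice in (\ref{M}) shows that $\rho_n\to0$.

In the second limit, at fixed $b_h$, the potential tends uniformly on $r\geq0$ to the Morse potential, so the levels converge. Also $\nu\to\Lambda-\lambda-\frac12$ and $(2\sqrt K)_k\zeta^k\to Z^k$, with $Z=2\Lambda e^{b_hr_e}$. Thus (\ref{encl}), with non-strict inequalities, bounds the error of Morse's formula on the half-line.

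\bigskip
(v) $l\geq0$ and $-1<c_h<e^{-b_hr_e}$

\medskip
We keep the centrifugal term exactly and consider the action with Langer's modification \cite{Langer},
\begin{equation}
I_l(E)=\frac1\pi\int_0^\infty\left[U(r)-\frac{(l+\frac12)^2}{r^2}\right]_+^{1/2}dr,\qquad U=\frac{2\mu}{\hbar^2}(E-V_{TH}),
\end{equation}
where $[\,\cdot\,]_+$ is the positive part. With $x=b_hr$, $t=\ln x$ and $R=r^{1/2}v$, Eq. (\ref{rad}) becomes
\begin{equation}
\frac{d^2v}{dt^2}+Wv=0,\qquad W=r^2U-(l+\tfrac12)^2,\qquad\pi I_l=\int\sqrt{[W]_+}\,dt.
\end{equation}

The main point is that $W^{-1/4}$ is convex in $t$ for $0<E<D$. Put $y=\sqrt{E/D}$, and let
\[
q=c_he^{b_hr_e},\qquad q_1=e^{b_hr_e}\frac{1+yc_h}{1+y},\qquad q_2=e^{b_hr_e}\frac{1-yc_h}{1-y}.
\]
Then $q<1$, $\max(q,0)<q_1<q_2$, and $U$ is a positive multiple of
\[
\frac{(e^x-q_1)(q_2-e^x)}{(e^x-q)^2}.
\]
On the interval where $U>0$,
\begin{equation}
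\frac{d^2\ln U}{dx^2}=2h(q)-h(q_1)-h(q_2),\qquad h(a)=\frac{ae^x}{(e^x-a)^2}.
\end{equation}
The function $h$ has the sign of $a$ and increases on $0\leq a<e^x$. Consequently $h(q_2)>0$, $h(q)<h(q_1)$, and
\[
h(q)<h(1)=\frac1{4\sinh^2(x/2)}<\frac1{x^2}.
\]
Thus $d^2\ln U/dx^2<x^{-2}$, and $g=U^{-1/4}$ satisfies $g_{xx}/g\geq(\ln g)_{xx}>-1/(4x^2)$. It follows that
\begin{equation}
\frac{d^2}{dt^2}\left(x^{-1/2}g\right)=x^{-1/2}\left(x^2g_{xx}+\tfrac14g\right)>0.
\end{equation}

So $u=(r^2U)^{-1/4}$ is strictly convex in $t$. The set where $W>0$ is a sublevel set of $u$, and hence is a bounded interval $J$, possibly empty. On $J$,
\[
W^{-1/4}=u\left[1-(l+\tfrac12)^2u^4\right]^{-1/4}
\]
is an increasing convex function of $u$. Therefore $W^{-1/4}$ and its cube have positive second derivatives in $t$.

We now make two Sturm comparisons, the first of which is classical (see Makai \cite{Makai}). Primes denote $d/dt$, and $\xi$ is any primitive of $\sqrt W$ on $J$. The function $w_1=W^{-1/4}\sin\xi$ solves
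\begin{equation}
w_1''+\left[W-W^{1/4}\bigl(W^{-1/4}\bigr)''\right]w_1=0,
\end{equation}
whose coefficient is smaller than $W$. If $I_l(E)>m+1$ for an integer $m\geq0$, the primitive can be chosen so that $w_1$ has $m+2$ zeros in $J$. Every real solution $v$ then has at least $m+1$ zeros.

On the other hand, $w=v'$ solves $(w'/W)'+w=0$ on $J$, while $w_2=W^{1/4}\sin\xi$ solves
\begin{equation}
\left(\frac{w_2'}W\right)'+\left[1+\tfrac13W^{-1/4}\bigl(W^{-3/4}\bigr)''\right]w_2=0,
\end{equation}
whose coefficient is larger than $1$. Choosing $\xi=0$ at a zero of $v'$, we see that $\xi$ increases by more than $\pi$ between consecutive zeros of $v'$ in $J$.

The eigenfunction $v$ of the level $E_{n,l}$ has $n$ zeros, so the first comparison gives $I_l\leq n+1$. It tends to zero as $t\to\pm\infty$, so $v'$ has at least $n+1$ zeros. These lie in $J$, since $v$ is strictly monotone on each of the two half-lines where $W\leq0$. The second comparison then gives $I_l>n$.

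Let $N_l$ be the number of levels with angular momentum $l$. As $I_l$ is nondecreasing, $I_l(D)>N_l-1$. If $I_l(D)>N_l+1$, the same would hold at some $E<D$. The solution regular at the origin would then have at least $N_l+1$ zeros, and by the oscillation theorem there would be $N_l+1$ levels below $E$, which is impossible. We have proved that, for all $l$ and all levels,
\begin{equation}
n<I_l(E_{n,l})\leq n+1,\qquad I_l(D)-1\leq N_l<I_l(D)+1.
\label{rot}
\end{equation}
Semiclassical limits on the number of bound states were obtained by Brau and Calogero \cite{Brau} for $s$ waves in monotonic potentials. The limits (\ref{rot}) apply to a well with a repulsive core, and their width depends neither on $l$ nor on the strength of the potential.

\bigskip
In conclusion, the two transcendental equations of Ref. \cite{KBG} reduce to the single rule (\ref{rule}). Throughout the range (\ref{range}), their roots are counted by (\ref{count}) and enclosed by (\ref{encl}). The polynomial value $\mathcal E(n)$ is never exactly the $n$-th level there, but it is always a lower bound, and for the six molecules considered its error is far below any observable size. The roots themselves are given by the series (\ref{series}). We have proved its convergence under the sufficient condition (\ref{crit}), and not for all parameters. For $l\neq0$ we obtain no exact formula, but (\ref{rot}) shows that the rule $I_l=n+\frac12$ is never wrong by more than half a quantum, up to the dissociation limit.

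\end{document}
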